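\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\bphi}{{\bar\phi}}
\newcommand{\bA}{{\bar A}}
\newcommand{\bu}{{\bar u}}
\newcommand{\bL}{\bar L}
\newcommand{\intA}{{A^{(-1)}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wVA}{{\normalfont(wVA1)}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
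\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of maximal regularity]
{A short proof of maximal regularity for non-autonomous problems without Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ast\"o and Ok proved that weak solutions and local minimizers of
\[
\div A(x,Du)=0 \quad\text{and}\quad \min_u\int_\Omega F(x,Du)\,dx
\]
with quasi-isotropic $(p,q)$-growth belong to $C^{0,\alpha}_\loc$ for all $\alpha<1$ under the continuity condition \wVA{}, and to some $C^{1,\alpha}_\loc$ when the moduli in this condition are powers. We give a short proof of these theorems in full generality. We freeze the equation at a point and solve it with mollified boundary values. Affine barriers then keep the gradient of the comparison function in the range where \wVA{} applies. This removes the need for higher integrability, Calder\'on--Zygmund estimates, harmonic approximation and any modification of the nonlinearity. The theorem for minimizers turns out to be a corollary of the theorem for equations.
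\end{abstract}

\maketitle

\section{Introduction}

The usual way to prove regularity for the non-autonomous problems
\[
\div A(x,Du)=0 \quad\text{and}\quad \min_u\int_\Omega F(x,Du)\,dx
\]
is to freeze the $x$-variable in a small ball and to compare $u$ with a solution of the resulting autonomous problem, see Giaquinta and Giusti \cite{GiaG83}. Autonomous equations with Orlicz growth are covered by the $C^{1,\alpha}$-theory of Lieberman \cite{Lie91}. The comparison becomes difficult when the growth rate depends on $x$, as for the variable exponent energy $|\xi|^{p(x)}$ and the double phase energy $|\xi|^p+a(x)|\xi|^q$ \cite{AceM01,BarCM18,Zhi95}. Then $A(x,\xi)$ is close to $A(x_0,\xi)$ only for $|\xi|$ below a threshold determined by the ball, and $u$ is not known to have finite energy for the frozen problem.

H\"ast\"o and Ok found a single condition, \wVA{}, which covers such models. They proved maximal regularity under it, first for integrands depending on $\xi$ through $|\xi|$ \cite{HasO22} and then without this Uhlenbeck structure \cite{HasO22b}. The purpose of this article is to give a simpler proof of the two main theorems of \cite{HasO22b}. We begin with their hypotheses. Throughout, $\Omega\subset\Rn$ is open, $n\ge2$, $1<p<q$ and $L\ge1$.

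\begin{assumption}\label{ass:A}
The map $A:\Omega\times\Rn\to\Rn$ is measurable in $x$ and has the following properties for all $x\in\Omega$, $\xi\ne0$ and unit vectors $e$.
\begin{enumerate}
\item $A(x,\cdot)\in C(\Rn,\Rn)\cap C^1(\Rn\setminus\{0\},\Rn)$ and $A(x,0)=0$.
\item \emph{$(p,q)$-growth}: $L^{-1}\le|D_\xi A(x,e)|\le L$ and, for $\lambda\ge1$,
\[
L^{-1}\lambda^{p-2}|D_\xi A(x,\xi)|\le|D_\xi A(x,\lambda\xi)|\le L\lambda^{q-2}|D_\xi A(x,\xi)|.
\]
\item \emph{Quasi-isotropic ellipticity}: $|D_\xi A(x,\xi')|\le L\,D_\xi A(x,\xi)e\cdot e$ whenever $|\xi'|=|\xi|$.
\end{enumerate}
\end{assumption}

Item (2) spells out the conditions called (A0), (aInc)$_{p-2}$ and (aDec)$_{q-2}$ in \cite{HasO22b}. Put $\intA(x,\xi):=|\xi|A(x,\xi)$. A \emph{local weak solution} of
\begin{equation}\label{PDE}\tag{$\div A$}
\div A(x,Du)=0\quad\text{in }\Omega
\end{equation}
is a function $u\in W^{1,1}_\loc(\Omega)$ with $|\intA(\cdot,Du)|\in L^1_\loc(\Omega)$ and $\int_\Omega A(x,Du)\cdot D\zeta\,dx=0$ for all $\zeta\in C_0^\infty(\Omega)$. The condition \wVA{}, with its constants $\bL_K$ and moduli $\omega_\epsilon$, is recalled in Definition~\ref{def:wVA}.

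\begin{theorem}[H\"ast\"o--Ok, solutions]\label{thm:PDE}
Suppose that $A$ satisfies Assumption~\ref{ass:A} and $\intA$ satisfies \wVA{}. Then every local weak solution $u$ of \eqref{PDE} has the following properties.
\begin{enumerate}
\item $u\in C^{0,\alpha}_\loc(\Omega)$ for all $\alpha\in(0,1)$.
\item If the moduli obey $\omega_\epsilon(r)\le r^{\beta_\epsilon}$ with $\beta_\epsilon>0$, then $u\in C^{1,\alpha}_\loc(\Omega)$ with an exponent $\alpha=\alpha(n,p,q,L,\bL,\beta_\epsilon)\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{assumption}\label{ass:F}
The integrand $F:\Omega\times\Rn\to[0,\infty)$ is measurable in $x$, $F(x,\cdot)\in C^1(\Rn)$ and $F(x,0)=0$ for all $x\in\Omega$, and $A:=D_\xi F$ satisfies Assumption~\ref{ass:A}.
\end{assumption}

A \emph{local minimizer} is a function $u\in W^{1,1}_\loc(\Omega)$ with $F(\cdot,Du)\in L^1_\loc(\Omega)$ such that
\begin{equation}\label{min}\tag{$\min F$}
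\int_{\supp(u-v)}F(x,Du)\,dx\le\int_{\supp(u-v)}F(x,Dv)\,dx
\end{equation}
whenever $v\in W^{1,1}_\loc(\Omega)$ and $\supp(u-v)\Subset\Omega$.

\begin{theorem}[H\"ast\"o--Ok, minimizers]\label{thm:functional}
Suppose that $F$ satisfies Assumption~\ref{ass:F} and \wVA{}. Then both conclusions of Theorem~\ref{thm:PDE} hold for every local minimizer, with $\bL$ and $\omega_\epsilon$ now referring to $F$.
\end{theorem}

\begin{remark}
As in \cite{HasO22b}, the exponent in (2) involves $\bL=\bL_K$ for one $K=K(p,q,L)$ and $\beta_\epsilon$ for one $\epsilon=\epsilon(n,p,q,L,\bL)$. It does not depend on $u$. The continuity of $A(x,\cdot)$ at the origin is used tacitly in \cite{HasO22b}. It cannot be omitted: if $A(\xi)=\xi-e_1$ for $\xi\neq0$ and $A(0)=0$, then $\max\{x_1,0\}$ is a weak solution.
\end{remark}

The proof in \cite{HasO22b} starts from the higher integrability of quasiminimizers. It splices $A(x_0,\cdot)$ with $p$-Laplace operators for small and large gradients, checks that ellipticity survives, and transfers the higher integrability to the comparison function by a global Calder\'on--Zygmund estimate in generalized Orlicz spaces. The splicing and the comparison are then repeated for $F$. Later articles, whose main aims lie in other directions, shorten parts of this scheme. In \cite{HasO23} the comparison is made by harmonic approximation, following \cite{BarCM18}, but higher integrability and the spliced problem remain. In \cite{HasLO25} the splicing is needed only for large gradients.

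We leave the frozen equation as it is and change the boundary values instead. Given $B_r=B_r(x_0)$, we mollify $u$ at scale $\delta r$ and solve $\div A(x_0,D\bu)=0$ in a smaller ball with these smooth data. Affine barriers give
\[
\sup|D\bu|\le c\,\delta^{-n-1}\fint_{B_r}|Du|\,dx
\]
up to the boundary. If $\delta$ is a small power of $r$, then hole filling shows that this bound lies in the range of \wVA{}. We use the monotonicity of $A(x,\cdot)$ rather than that of $A(x_0,\cdot)$, so the frozen operator is never evaluated at $Du$, and large values of $Du$ need no attention. The mismatch of the boundary values is corrected in a shell of width $\delta r$, which we choose to carry only a fraction $c\delta$ of the energy. Minimizers require no separate argument: the hypothesis on $F$ is regarded in \cite{HasO22b} as strictly weaker than the one on $|\xi|D_\xi F$, but it implies the latter with modulus $\omega_\epsilon^{1/2}$ (Proposition~\ref{prop:FA}).

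The individual tools are known. The barriers are those of the bounded slope condition, see Hartman and Stampacchia \cite{HarS66}. Hole filling is due to Widman \cite{Wid71}, and the choice of the shell is De Giorgi's slicing argument. Smoothed boundary values were combined with a boundary cut-off by Bella, Fehrman and Otto \cite{BelFO18} in the homogenization of degenerate linear systems. The final iteration is standard, cf.\ \cite{AceM01,BarCM18,HasO22}. Apart from textbook facts, the only result that we use without proof is Lieberman's interior estimate for autonomous equations (Theorem~\ref{thm:Lie}); the earlier proofs need this estimate as well.

Section~\ref{sect:prelim} fixes the notation. Section~\ref{sect:growth} contains pointwise inequalities, and Section~\ref{sect:aux} contains energy estimates and the facts on autonomous equations. The main step is the comparison lemma in Section~\ref{sect:approx}. The theorems are deduced from it in Section~\ref{sect:reg}.

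\section{Preliminaries}\label{sect:prelim}

\subsection{Notation and definitions}
We write $f\lesssim g$ if $f\le cg$, where $c$ depends only on $n,p,q,L$ and on the number $\bL$ fixed in \eqref{K}, and $f\approx g$ if $f\lesssim g\lesssim f$. Balls $B_r$, $B_s,\dots$ in the same argument are concentric, $(f)_B=\fint_Bf\,dx$ is the mean value and $p'=\frac p{p-1}$. Matrices carry the operator norm. For $S\subset\Rn$ we set $S^h:=\{x:\dist(x,S)<h\}$.

Fix a non-negative $k\in C_0^\infty(B_1(0))$ with integral $1$. For $w\in W^{1,1}_\loc(\Omega)$ and $B_h(x)\Subset\Omega$ let $w_h(x):=\int k(y)w(x-hy)\,dy$. Since $Dw_h=(Dw)_h$ and $\partial_hw_h(x)=-\int k(y)\,y\cdot Dw(x-hy)\,dy$, we have
\begin{equation}\label{moll}
|Dw_h(x)|+h|D^2w_h(x)|+|\partial_hw_h(x)|\lesssim\fint_{B_h(x)}|Dw|\,dy.
\end{equation}

We recall the criteria of Morrey and Campanato \cite{Giu03}. Let $\alpha\in(0,1)$. If
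\[
\fint_{B_r}|Dw|\,dx\le Cr^{\alpha-1}\qquad\text{or}\qquad\fint_{B_r}|Dw-(Dw)_{B_r}|\,dx\le Cr^\alpha
\]
for all sufficiently small balls in an open set $U$, then $w\in C^{0,\alpha}_\loc(U)$ or $w\in C^{1,\alpha}_\loc(U)$, respectively.

\subsection{The continuity condition}
A \emph{modulus} is a concave non-decreasing function $\omega:[0,1]\to[0,1]$ with $\omega(0+)=\omega(0)=0$.

\begin{definition}[\cite{HasO22b}]\label{def:wVA}
A map $G:\Omega\times\Rn\to\R^N$ satisfies \wVA{} if to each $K>0$ there correspond a constant $\bL_K$ and moduli $\omega_\epsilon$, $\epsilon\in(0,1]$, such that
\[
|G(y,\xi)|\le K|B_r|^{-1+\epsilon}\quad\Longrightarrow\quad
|G(x,\xi)-G(y,\xi)|\le\bL_K\,\omega_\epsilon(r)\big(|G(y,\xi)|+1\big)
\]
for all balls $B_r$ with $r\le1$, all $x,y\in B_r\cap\Omega$ and all $\xi\in\Rn$.
\end{definition}

\section{The growth function}\label{sect:growth}

Let $A$ satisfy Assumption~\ref{ass:A}. Following \cite{HasO22b}, we measure its size by a convex function of $|\xi|$. Here it is enough to restrict $A$ to one ray:
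\[
\phi(x,t):=\int_0^tA(x,se_1)\cdot e_1\,ds,\qquad t\ge0.
\]
Primes on $\phi$ denote derivatives in $t$.

\begin{proposition}\label{prop:growth}
The function $\phi(x,\cdot)$ is convex and strictly increasing. For $s,t>0$, $0<\kappa\le1\le\lambda$ and $\xi\ne\xi'$ we have, with constants depending only on $p,q,L$,
\begin{gather}
\phi(x,t)\approx t\phi'(x,t)\approx t^2\phi''(x,t),\label{der}\\
\phi(x,1)\approx1,\qquad\lambda^p\phi(x,t)\lesssim\phi(x,\lambda t)\lesssim\lambda^q\phi(x,t),\label{pq}\\
\phi'(x,s)\,t\lesssim\kappa\,\phi(x,s)+\kappa^{1-q}\phi(x,t),\label{young}\\
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\gtrsim\phi''(x,|\xi|+|\xi'|)\,|\xi-\xi'|^2,\label{mono}\\
A(x,\xi)\cdot\xi\approx|\xi|\,|A(x,\xi)|\approx\phi(x,|\xi|).\label{size}
\end{gather}
\end{proposition}

\begin{proof}
We suppress $x$. As $\phi''(t)=D_\xi A(te_1)e_1\cdot e_1$, Assumption~\ref{ass:A}(3) gives
\begin{equation}\label{ell}
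L^{-1}|D_\xi A(\xi)|\le\phi''(|\xi|)\le L\,D_\xi A(\xi)e\cdot e\qquad\text{for }\xi\ne0,\ |e|=1.
\end{equation}
Hence, by Assumption~\ref{ass:A}(2), $\phi''>0$, $\phi''(1)\approx1$ and
$(\frac st)^{q-2}\phi''(t)\lesssim\phi''(s)\lesssim(\frac st)^{p-2}\phi''(t)$ for $s\le t$. Integrating twice in $s$ we obtain \eqref{der}, and then \eqref{pq}. Inequality \eqref{young} is clear if $t\le\kappa s$. Otherwise $\phi'(s)t\le\phi'(t/\kappa)t\approx\kappa\phi(t/\kappa)\lesssim\kappa^{1-q}\phi(t)$.

For \eqref{mono} assume that $|\xi|\ge|\xi'|$ and put $\xi_\tau:=\xi+\tau(\xi'-\xi)$. The function $\tau\mapsto A(\xi_\tau)\cdot(\xi'-\xi)$ is continuous on $[0,1]$. Except at one point at most, it has derivative at least $L^{-1}\phi''(|\xi_\tau|)|\xi-\xi'|^2$. Since $|\xi_\tau|\approx|\xi|+|\xi'|$ for $\tau\le\frac14$, \eqref{mono} follows. With $\xi'=0$ it gives $A(\xi)\cdot\xi\gtrsim\phi(|\xi|)$. Integrating \eqref{ell} along a ray gives $|A(\xi)|\le L\phi'(|\xi|)$, and \eqref{size} is proved.
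\end{proof}

We use \eqref{der}, \eqref{pq} and \eqref{size} freely, as well as their consequences
$\phi(x,s+t)\lesssim\phi(x,s)+\phi(x,t)$ and $t\lesssim\phi(x,t)+1$.
When $\intA$ satisfies \wVA{}, we fix $K=K(p,q,L)$ and $\bL$ so that
\begin{equation}\label{K}
|\intA(x,\xi)|\le\tfrac K2\,\phi(x,|\xi|)\qquad\text{and}\qquad\bL=\bL_K,
\end{equation}
and let $\omega_\epsilon$ be the corresponding moduli. The next proposition is a variant of one in \cite[Section~3]{HasO22b}.

\begin{proposition}\label{prop:cont}
Let $\intA$ satisfy \wVA{}, $r\le1$ and $x,y\in B_r\subset\Omega$.
\begin{enumerate}
\item If $\phi(x,t)\le|B_r|^{-1}$, then $\phi(y,t)+1\approx\phi(x,t)+1$.
\item If $\phi(x,|\xi|)\le|B_r|^{-1+\epsilon}$, then $|A(x,\xi)-A(y,\xi)|\lesssim\omega_\epsilon(r)^{1/p'}\phi'(x,1+|\xi|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $\epsilon$ with $|B_r|^\epsilon\ge\frac12$. By \eqref{K}, \wVA{} applies to $\xi=te_1$, and $\omega_\epsilon\le1$ gives $\phi(y,t)\lesssim\phi(x,t)+1$. The opposite bound is trivial if $\phi(y,t)\ge\phi(x,t)$. Otherwise we may exchange $x$ and $y$.

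(2) Write $\omega=\omega_\epsilon(r)$. If $|\xi|\le\omega^{1/p}$, then $|A(x,\xi)|+|A(y,\xi)|\lesssim|\xi|^{p-1}\le\omega^{1/p'}$. If $|\xi|>\omega^{1/p}$, we divide the inequality in \wVA{} by $|\xi|$ and get $|A(x,\xi)-A(y,\xi)|\lesssim\omega\phi'(x,|\xi|)+\omega^{1/p'}$. Both bounds suffice, as $\phi'(x,1)\approx1$.
\end{proof}

Landau's interpolation inequality lets us pass from $F$ to its derivative.

\begin{proposition}\label{prop:FA}
Let $F$ satisfy Assumption~\ref{ass:F} and \wVA{}, and let $A:=D_\xi F$. Then $\intA$ satisfies \wVA{}. More precisely, there is $c=c(p,q,L)$ such that for every $K>0$ one can take the constant $c(1+\bL_{cK})$ and the moduli $\omega_\epsilon^{1/2}$, where $\bL_{cK}$ and $\omega_\epsilon$ are the data of $F$ for the parameter $cK$.
\end{proposition}

\begin{proof}
In this proof the implicit constants depend only on $p,q,L$. Integrating \eqref{size} along rays shows that $F(x,\xi)\approx\phi(x,|\xi|)$. Let $x,y\in B_r\cap\Omega$, $t:=|\xi|>0$ and $|\intA(y,\xi)|\le K|B_r|^{-1+\epsilon}$. For a unit vector $e$ consider
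\[
f(s):=F(x,\xi+ste)-F(y,\xi+ste),\qquad 0\le s\le\tfrac12.
\]
Since $|\xi+ste|\approx t$, we have $F(y,\xi+ste)\le cK|B_r|^{-1+\epsilon}$. So \wVA{} of $F$ gives
\[
|f|\lesssim\omega_\epsilon(r)N,\qquad\text{where }N:=(1+\bL_{cK})(\phi(y,t)+1).
\]
The case $s=0$ shows that $\phi(x,t)\lesssim N$. Thus $|f''|\lesssim\phi(x,t)+\phi(y,t)\lesssim N$ by \eqref{ell} and \eqref{der}. Taylor's formula now yields, for $0<s\le\frac12$,
\[
\big|(\intA(x,\xi)-\intA(y,\xi))\cdot e\big|=|f'(0)|\le\tfrac2s\sup|f|+s\sup|f''|\lesssim\big(\tfrac{\omega_\epsilon(r)}s+s\big)N.
\]
Take $s=\frac12\omega_\epsilon(r)^{1/2}$, or let $s\to0$ if $\omega_\epsilon(r)=0$.
\end{proof}

\section{Auxiliary regularity results}\label{sect:aux}

From here until the end of the proof of Theorem~\ref{thm:PDE}, $A$ and $u$ are as in that theorem. We write
\[
H_w(x):=\phi(x,|Dw(x)|)+1\qquad\text{and}\qquad H:=H_u.
\]
By \eqref{size}, $H\in L^1_\loc(\Omega)$. The theorem is local, so we may and do assume that
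\begin{equation}\label{small}
\Omega\text{ is a ball of radius at most }1\qquad\text{and}\qquad\int_\Omega H\,dx<1.
\end{equation}

\subsection{Energy estimates}
This subsection uses only part (1) of Proposition~\ref{prop:cont}. We start with a known form of Jensen's inequality, cf.\ \cite{Has15}.

\begin{lemma}\label{lem:jensen}
Let $B\subset\Omega$ be a ball and let $f\ge0$ satisfy $\int_B(\phi(y,f)+1)\,dy\le1$. Then
\[
\phi\big(x,(f)_B\big)\lesssim\fint_B(\phi(y,f)+1)\,dy\qquad\text{for all }x\in B.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $E$ and define $\lambda$ by $\phi(x,\lambda)=E$. As $1\le E\le|B|^{-1}$, we have $\lambda\gtrsim1$, and Proposition~\ref{prop:cont}(1) gives $\phi(y,\lambda)\approx\phi(y,\lambda)+1\approx E$ for all $y\in B$. By convexity, $f/\lambda\le1+\phi(y,f)/\phi(y,\lambda)$. Averaging over $B$ gives $(f)_B\lesssim\lambda$, and the claim follows.
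\end{proof}

\begin{lemma}\label{lem:moll}
If $S$ is measurable and $S^h\Subset\Omega$, then
\[
\int_S\phi\Big(x,|Du_h|+\frac{|u-u_h|}h\Big)\,dx\lesssim\int_{S^h}H\,dx.
\]
\end{lemma}

\begin{proof}
Let $m_s(x):=\fint_{B_s(x)}|Du|\,dy$ for $0<s\le h$. By Lemma~\ref{lem:jensen} and Fubini's theorem,
\[
\int_S\phi(x,m_s)\,dx\lesssim\int_S\fint_{B_s(x)}H\,dy\,dx\le\int_{S^h}H\,dy.
\]
By \eqref{moll}, $|Du_h|\lesssim m_h$ and $|u-u_h|/h\lesssim\frac1h\int_0^hm_s\,ds$ almost everywhere in $S$. The claim follows from the convexity of $\phi(x,\cdot)$.
\end{proof}

\begin{lemma}\label{lem:test}
If $\zeta\in W^{1,1}(\Omega)$ has compact support and $H_\zeta\in L^1(\Omega)$, then
\[
\int_\Omega A(x,Du)\cdot D\zeta\,dx=0.
\]
\end{lemma}

\begin{proof}
Since $|\Omega|<1$, we may multiply $\zeta$ by a small constant so that $\int_\Omega H_\zeta\,dx\le1$. The identity holds for $\zeta_h$ when $h$ is small, and $D\zeta_h\to D\zeta$ almost everywhere. On a fixed compact neighbourhood of $\supp\zeta$, \eqref{young}, \eqref{moll} and Lemma~\ref{lem:jensen} give
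\[
|A(x,Du)\cdot D\zeta_h|\lesssim H(x)+\fint_{B_h(x)}H_\zeta\,dy.
\]
The right-hand side converges in $L^1$ as $h\to0$, so Vitali's theorem lets us pass to the limit.
\end{proof}

Hole filling now improves the trivial bound $\fint_{B_r}H\,dx\le|B_r|^{-1}$ by a power of $r$.

\begin{lemma}\label{lem:hole}
There is $\sigma=\sigma(n,p,q,L,\bL)\in(0,1)$ such that
\[
\int_{B_r}H\,dx\le\Big(\frac{4r}R\Big)^\sigma\qquad\text{whenever }r\le R\text{ and }B_R\Subset\Omega.
\]
\end{lemma}

\begin{proof}
Let $B_{4r}\Subset\Omega$ and $S:=B_{3r}\setminus B_{2r}$, so that $S^r=B_{4r}\setminus\overline{B_r}$. By \eqref{moll}, $|Du_r|\lesssim m:=\fint_{B_{4r}}|Du|\chi_{S^r}\,dy$ in $S$. As $n\ge2$, any two points of $S$ are joined in $S$ by a curve of length $\lesssim r$. Hence $|u_r-a|\lesssim rm$ in $S$ for some $a\in\R$. Lemma~\ref{lem:moll}, and Lemma~\ref{lem:jensen} with $f=|Du|\chi_{S^r}$ in $B_{4r}$, give
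\[
\int_S\phi\Big(x,\frac{|u-a|}r\Big)\,dx\lesssim\int_S\phi\Big(x,\frac{|u-u_r|}r\Big)\,dx+\int_S\phi(x,m)\,dx\lesssim\int_{S^r}H\,dx.
\]
Take $\eta\in C_0^\infty(B_{3r})$ with $0\le\eta\le1$, $\eta=1$ in $B_{2r}$ and $|D\eta|\le2/r$. By Lemma~\ref{lem:test} we may test with $\eta(u-a)$. Together with \eqref{young} this yields
\[
\int_{B_r}\phi(x,|Du|)\,dx\lesssim\int_S\phi'(x,|Du|)\frac{|u-a|}r\,dx\lesssim\int_{S^r}H\,dx.
\]
Since also $|B_r|\le|S^r|$, we get $\int_{B_r}H\,dx\le c\int_{B_{4r}\setminus B_r}H\,dx$ with $c\ge1$. In other words, $\int_{B_r}H\,dx\le\frac c{c+1}\int_{B_{4r}}H\,dx$. Define $\sigma$ by $4^{-\sigma}=\frac c{c+1}$, iterate, and use \eqref{small}.
\end{proof}

\subsection{Autonomous problems}
For $x_0\in\Omega$ put $\bA:=A(x_0,\cdot)$ and $\bphi:=\phi(x_0,\cdot)$, and consider
\begin{equation}\label{frozen}\tag{$\div\bA$}
\div\bA(D\bu)=0.
\end{equation}
By \eqref{der}, \eqref{size} and \eqref{ell}, there is $\Lambda=\Lambda(p,q,L)$ such that, for $|\xi|=t>0$ and $|e|=1$,
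\begin{equation}\label{natural}
\frac1\Lambda\le\frac{t\bphi''(t)}{\bphi'(t)}\le\Lambda,\qquad
|\bA(\xi)|+t|D\bA(\xi)|\le\Lambda\bphi'(t),\qquad
D\bA(\xi)e\cdot e\ge\frac{\bphi'(t)}{\Lambda t}.
\end{equation}
These are Lieberman's structure conditions. We quote his interior estimate \cite[Lemma~5.1]{Lie91} in a weak form; a detailed proof of sharper estimates is given by Antonini \cite[Theorem~4.1]{Ant26}. Here $W^{1,\bphi}$ is the usual Orlicz--Sobolev space.

\begin{theorem}[Lieberman]\label{thm:Lie}
Let $\bA\in C(\Rn,\Rn)\cap C^1(\Rn\setminus\{0\},\Rn)$ and the Young function $\bphi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy \eqref{natural}. There are $c\ge1$ and $\bar\alpha\in(0,1)$, depending only on $n$ and $\Lambda$, such that every bounded weak solution $\bu\in W^{1,\bphi}(B_R)$ of \eqref{frozen} belongs to $C^1(B_R)$ and satisfies, for $0<s\le R/2$,
\[
\sup_{B_{R/2}}\bphi(|D\bu|)\le c\fint_{B_R}\bphi(|D\bu|)\,dx,\qquad
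\fint_{B_s}|D\bu-(D\bu)_{B_s}|\,dx\le c\Big(\frac sR\Big)^{\bar\alpha}\sup_{B_{R/2}}|D\bu|.
\]
\end{theorem}

Smooth boundary values on a ball give a globally Lipschitz solution. We include the classical argument, cf.\ \cite{HarS66} and \cite[Chapter~1]{Giu03}.

\begin{lemma}\label{lem:lip}
Let $B=B_R$, $f\in C^2(\overline B)$ and $M:=\sup_B|Df|+R\sup_B|D^2f|$. Then \eqref{frozen} has a weak solution $\bu$ in $B$ which is $M$-Lipschitz on $\overline B$, equals $f$ on $\partial B$ and satisfies
\[
\int_B\bphi(|D\bu|)\,dx\lesssim\int_B\bphi(|Df|)\,dx.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:growth}, the space $W^{1,\bphi}_0(B)$ is reflexive and $w\mapsto-\div\bA(Df+Dw)$ is continuous, monotone and coercive on it. The Browder--Minty theorem provides a solution $\bu\in f+W^{1,\bphi}_0(B)$. Testing with $\bu-f$ and using \eqref{young} with small $\kappa$ gives the energy bound.

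We may take $B$ centred at $0$. If $y\in\partial B$ and $x\in\overline B$, then $|x-y|^2\le2y\cdot(y-x)$. By Taylor's formula, the affine functions
\[
\ell^\pm(x):=f(y)+Df(y)\cdot(x-y)\pm\big(\sup\nolimits_B|D^2f|\big)\,y\cdot(y-x)
\]
therefore satisfy $\ell^-\le f\le\ell^+$ in $\overline B$. They solve \eqref{frozen}, and $|D\ell^\pm|\le M$. We test the difference of the equations for $\bu$ and $\ell^\pm$ with $(\bu-\ell^+)_+$ and $(\ell^--\bu)_+$, respectively. By \eqref{mono} these functions vanish, so $\ell^-\le\bu\le\ell^+$. Thus $\bu$ is bounded, hence continuous in $B$, and
\[
|\bu(x)-f(y)|\le M|x-y|\qquad\text{for }x\in B,\ y\in\partial B.
\]
In particular, $\bu$ extends continuously to $\overline B$ with boundary values $f$. For $z\in\Rn$ and $s>0$, it follows that $(\bu(\cdot+z)-\bu-M|z|-s)_+$ has compact support in $B\cap(B-z)$. We test the difference of the equations for $\bu(\cdot+z)$ and $\bu$ with this function and find that it vanishes too. Hence $\bu$ is $M$-Lipschitz.
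\end{proof}

\section{Approximation}\label{sect:approx}

With $\sigma$ from Lemma~\ref{lem:hole}, we set
\[
\epsilon:=\frac\sigma{3n},\qquad\theta:=\frac\sigma{3q(n+1)}\qquad\text{and}\qquad
\Theta(r):=\big(r^{\theta/q}+\omega_\epsilon(r)^{1/p'}\big)^{1/2}.
\]
Then $\Theta$ is increasing and $\Theta(0+)=0$. We fix an open set $\Omega'\Subset\Omega$. From now on all balls are centred at a point $x_0\in\Omega'$, and
\[
E(r):=\fint_{B_r}H\,dx\ge1.
\]

\begin{lemma}\label{lem:comp}
There is $r_0>0$, independent of $x_0\in\Omega'$, such that for every $r\le r_0$ some $\bu\in C^1(B_{r/2})$ satisfies
\begin{gather}
\fint_{B_{r/2}}\phi(x,|Du-D\bu|)\,dx\lesssim\Theta(r)E(r),\label{close}\\
\sup_{B_{r/4}}H_\bu\lesssim E(r)\quad\text{and}\quad
\fint_{B_s}|D\bu-(D\bu)_{B_s}|\,dx\lesssim\Big(\frac sr\Big)^{\bar\alpha}E(r)\quad\text{for }s\le\frac r4.\label{good}
\end{gather}
\end{lemma}

\begin{proof}
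Put $\delta:=r^\theta$, $h:=\delta r$ and $I:=\int_{B_r}H\,dx$. We take $r_0$ so small that $B_r\Subset\Omega$ and $\delta\le\frac1{16}$.

\smallskip
\emph{Step 1: a shell with little energy.}
For $\rho\in[\frac r2,\frac{3r}4]$ let $B:=B_{\rho+h}$ and $S:=B\setminus B_\rho$. Then $S^h\subset B^h\subset B_r$. A given point lies in $S^h$ only for $\rho$ in an interval of length $3h$. By Fubini's theorem we can thus fix $\rho$ with
\begin{equation}\label{shell}
\int_{S^h}H\,dx\le12\,\delta I.
\end{equation}

\emph{Step 2: the comparison function.}
Let $\bu$ and $M$ be given by Lemma~\ref{lem:lip} in $B$ with $f=u_h$. Then $|Du_h|\le M$ and $|D\bu|\le M$ in $B$, and $M\lesssim\delta^{-n-1}\fint_{B_r}|Du|\,dx$ by \eqref{moll}. For $x\in B_r$, Lemmas~\ref{lem:jensen} and~\ref{lem:hole} give
\[
\phi(x,M)\lesssim\delta^{-q(n+1)}E(r)\lesssim\dist(\Omega',\partial\Omega)^{-\sigma}\,r^{-n+2\sigma/3}.
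\]
On the other hand, $|B_r|^{-1+\epsilon}\approx r^{-n+\sigma/3}$. After decreasing $r_0$ we therefore have $\phi(x,M)\le|B_r|^{-1+\epsilon}\le|B_r|^{-1}$. By Proposition~\ref{prop:cont}, for $x\in B_r$ and $|\xi|\le M$,
\begin{gather}
\phi(x,|\xi|)+1\approx\bphi(|\xi|)+1,\label{same}\\
|A(x,\xi)-\bA(\xi)|\lesssim\omega_\epsilon(r)^{1/p'}\phi'(x,1+|\xi|).\label{freeze}
\end{gather}
The energy bound of Lemma~\ref{lem:lip}, \eqref{same} and Lemma~\ref{lem:moll} show that
\begin{equation}\label{energy}
\int_B\bphi(|D\bu|)\,dx\lesssim\int_B\bphi(|Du_h|)\,dx\lesssim\int_B\big(\phi(x,|Du_h|)+1\big)\,dx\lesssim I.
\end{equation}
Moreover, $|D\bu|\lesssim H_\bu\approx\bphi(|D\bu|)+1$ by \eqref{same}. Thus \eqref{good} follows from Theorem~\ref{thm:Lie} in $B_{r/2}\subset B$. We also obtain from \eqref{energy} that
\begin{equation}\label{W}
\int_B\phi(x,W)\,dx\lesssim I,\qquad\text{where }W:=1+|Du|+|D\bu|.
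\end{equation}

\emph{Step 3: the test function.}
In $B$ define $\eta(x):=(|x-x_0|-\rho)_+/h$ and $z:=\eta(u-u_h)$. Then $|Dz|\le(|Du|+|Du_h|+|u-u_h|/h)\chi_S$. By Lemma~\ref{lem:moll} and \eqref{shell},
\begin{equation}\label{z}
\int_B\phi(x,|Dz|)\,dx\lesssim\delta I.
\end{equation}
The function
\[
\zeta:=u-\bu-z=(1-\eta)(u-u_h)+(u_h-\bu)
\]
belongs to $W^{1,1}_0(B)$. It is a test function for \eqref{frozen}, because $\bA(D\bu)$ is bounded. Extended by zero, it is a test function for \eqref{PDE} by \eqref{W}, \eqref{z} and Lemma~\ref{lem:test}. Hence $\int_B(A(x,Du)-\bA(D\bu))\cdot D\zeta\,dx=0$, which we rewrite as
\begin{align*}
J&:=\int_B\big(A(x,Du)-A(x,D\bu)\big)\cdot(Du-D\bu)\,dx\\
&\phantom{:}=\int_B\big(A(x,Du)-\bA(D\bu)\big)\cdot Dz\,dx+\int_B\big(\bA(D\bu)-A(x,D\bu)\big)\cdot(Du-D\bu)\,dx.
\end{align*}

\emph{Step 4: the estimate.}
By \eqref{size} and \eqref{freeze}, $|A(x,Du)|+|\bA(D\bu)|\lesssim\phi'(x,W)$. We use this in the first integral on the right and \eqref{freeze} in the second. Then \eqref{young} with $\kappa=\delta^{1/q}$, \eqref{W} and \eqref{z} give
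\[
J\lesssim\int_B\phi'(x,W)|Dz|\,dx+\omega_\epsilon(r)^{1/p'}\int_B\phi(x,W)\,dx
\lesssim\big(\delta^{1/q}+\omega_\epsilon(r)^{1/p'}\big)I=\Theta(r)^2I.
\]
Finally, at points where $t:=|Du|+|D\bu|>0$, convexity and \eqref{der} imply
\[
\phi(x,|Du-D\bu|)\le\phi'(x,t)|Du-D\bu|\approx\phi(x,t)^{1/2}\big(\phi''(x,t)|Du-D\bu|^2\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, \eqref{W} and \eqref{mono},
\[
\int_B\phi(x,|Du-D\bu|)\,dx\lesssim(IJ)^{1/2}\lesssim\Theta(r)I,
\]
and \eqref{close} follows.
\end{proof}

\section{Regularity of weak solutions and minimizers}\label{sect:reg}

\subsection{Weak solutions}
It remains to iterate Lemma~\ref{lem:comp}. All constants and radii below are independent of the centre $x_0\in\Omega'$.

\begin{proof}[Proof of Theorem~\ref{thm:PDE}]
(1) Since $H\lesssim H_\bu+\phi(x,|Du-D\bu|)$, Lemma~\ref{lem:comp} gives
\[
E(\tau r)\le c\big(1+\tau^{-n}\Theta(r)\big)E(r)\qquad\text{for }0<\tau\le\tfrac14,\ r\le r_0,
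\]
with $c=c(n,p,q,L,\bL)$. Let $\mu\in(0,1)$. Choose $\tau$ with $2c\le\tau^{-\mu}$, and then $r_1\le r_0$ with $\Theta(r_1)\le\tau^n$. Then $E(\tau r)\le\tau^{-\mu}E(r)$ for all $r\le r_1$. By \eqref{small}, $E\le|B_{\tau r_1}|^{-1}$ on $[\tau r_1,r_1]$, so iteration yields
\begin{equation}\label{morrey}
E(r)\le C_\mu r^{-\mu}\qquad\text{for }r\le r_1.
\end{equation}
As $|Du|\lesssim H$, Morrey's criterion gives $u\in C^{0,1-\mu}_\loc(\Omega')$. Since $\mu$ and $\Omega'$ are arbitrary, (1) is proved.

(2) Now $\Theta(r)\lesssim r^{q\gamma}$ with $\gamma:=\frac1{2q}\min\{\frac\theta q,\frac{\beta_\epsilon}{p'}\}$. Inequality \eqref{young} with $s=1$ and $\kappa=r^\gamma$ reads $t\lesssim r^\gamma+r^{(1-q)\gamma}\phi(x,t)$. Thus \eqref{close} implies
\[
\fint_{B_{r/2}}|Du-D\bu|\,dx\lesssim r^\gamma E(r).
\]
Combining this with \eqref{good}, we obtain for $s\le r/4$ that
\begin{align*}
\fint_{B_s}|Du-(Du)_{B_s}|\,dx
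&\le\fint_{B_s}|D\bu-(D\bu)_{B_s}|\,dx+2\fint_{B_s}|Du-D\bu|\,dx\\
&\lesssim\Big[\Big(\frac sr\Big)^{\bar\alpha}+\Big(\frac rs\Big)^nr^\gamma\Big]E(r).
\end{align*}
Let $\nu:=\frac\gamma{n+\bar\alpha}$. Given a small $s$, define $r$ by $s=r^{1+\nu}$. Then $s\le r/4$, and both terms in the bracket equal $r^{\nu\bar\alpha}$. By \eqref{morrey} with $\mu:=\frac12\nu\bar\alpha$,
\[
\fint_{B_s}|Du-(Du)_{B_s}|\,dx\le Cr^{\mu}=Cs^{\alpha},\qquad\alpha:=\frac{\nu\bar\alpha}{2(1+\nu)}.
\]
Campanato's criterion gives $u\in C^{1,\alpha}_\loc(\Omega')$. The exponent $\alpha$ depends only on $n$, $p$, $q$, $L$, $\bL$ and $\beta_\epsilon$. In particular, it is independent of $\Omega'$ and of the localization \eqref{small}.
\end{proof}

\subsection{Minimizers}
We now return to a general open set $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
Let $A:=D_\xi F$ and let $u$ be a local minimizer. Since $|\intA|\approx F$, we have $|\intA(\cdot,Du)|\in L^1_\loc(\Omega)$. For $\zeta\in C_0^\infty(\Omega)$ and $0<|s|\le1$,
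\[
\frac{|F(x,Du+sD\zeta)-F(x,Du)|}{|s|}\lesssim\phi'(x,|Du|+|D\zeta|)\,|D\zeta|\lesssim\phi(x,|Du|)+\phi(x,|D\zeta|),
\]
which is integrable on $\supp\zeta$. By \eqref{min} and dominated convergence, $u$ is a local weak solution of \eqref{PDE}. By Proposition~\ref{prop:FA}, $\intA$ satisfies \wVA{} with the moduli $\omega_\epsilon^{1/2}$, and these are at most $r^{\beta_\epsilon/2}$ in case (2). Theorem~\ref{thm:PDE} gives both conclusions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AceM01}
E. Acerbi and G. Mingione, \emph{Regularity results for a class of functionals with non-standard growth}, Arch. Ration. Mech. Anal. \textbf{156} (2001), 121--140.

\bibitem{Ant26}
C. A. Antonini, \emph{Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type}, arXiv:2601.07140 (2026).

\bibitem{BarCM18}
P. Baroni, M. Colombo and G. Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations \textbf{57} (2018), article 62.

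\bibitem{BelFO18}
P. Bella, B. Fehrman and F. Otto, \emph{A Liouville theorem for elliptic systems with degenerate ergodic coefficients}, Ann. Appl. Probab. \textbf{28} (2018), 1379--1422.

\bibitem{GiaG83}
M. Giaquinta and E. Giusti, \emph{Differentiability of minima of non-differentiable functionals}, Invent. Math. \textbf{72} (1983), 285--298.

\bibitem{Giu03}
E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{HarS66}
P. Hartman and G. Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. \textbf{115} (1966), 271--310.

\bibitem{Has15}
P. H\"ast\"o, \emph{The maximal operator on generalized Orlicz spaces}, J. Funct. Anal. \textbf{269} (2015), 4038--4048.

\bibitem{HasLO25}
P. H\"ast\"o, M. Lee and J. Ok, \emph{Mean oscillation conditions for nonlinear equation and regularity results}, arXiv:2504.02159 (2025).

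\bibitem{HasO22}
P. H\"ast\"o and J. Ok, \emph{Maximal regularity for local minimizers of non-autonomous functionals}, J. Eur. Math. Soc. \textbf{24} (2022), 1285--1334.

\bibitem{HasO22b}
P. H\"ast\"o and J. Ok, \emph{Regularity theory for non-autonomous partial differential equations without Uhlenbeck structure}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 1401--1436.

\bibitem{HasO23}
P. H\"ast\"o and J. Ok, \emph{Regularity theory for non-autonomous problems with a priori assumptions}, Calc. Var. Partial Differential Equations \textbf{62} (2023), article 251.

\bibitem{Lie91}
G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{Wid71}
K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

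\bibitem{Zhi95}
V. V. Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. \textbf{3} (1995), 249--269.

\end{thebibliography}

\end{document}
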